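\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{fact}{Fact}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sh}{\operatorname{sh}}

\begin{document}
\sloppy

\title{A Polynomial-time Algorithm for Detecting\\
Non-planar Patterns in Directed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The directed subgraph homeomorphism problem without node mapping asks whether a
digraph contains a subdivision of a fixed pattern $F$. Bang-Jensen, Havet and
Maia conjectured that it is NP-complete for every non-planar $F$. We show that
this is false unless P = NP. The problem is polynomial whenever $F$ has in- and
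outdegrees at most 2 and arises from a subcubic graph drawable with one
crossing, such as $K_{3,3}$, by replacing every edge with a long antidirected
path. More strongly, for each such $F$ and each $k$, the directed $k$ disjoint
paths problem is polynomial on digraphs with no subdivision of $F$. Thus, in
Schrijver's theorem on planar digraphs, planarity can be replaced by the absence
of a single directed pattern. The proof rests on a two paths theorem for
digraphs, in which paths may change direction a bounded number of times.
\end{abstract}

\section{Introduction}

Many properties of a directed network are governed by the presence of a fixed
pattern. For example, Cenciarelli, Gorla and Salvo \cite{CGS} proved that a net
can generate Braess paradox exactly when the Wheatstone graph embeds in it
between source and target, and they tested this in polynomial time. This is
delicate, since it is NP-complete even to decide whether a given arc lies on a
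simple path from source to target. As they observed, their algorithm settles one
case of a problem that goes back to Fortune, Hopcroft and Wyllie \cite{FHW}:
for which digraphs $F$ can one decide in polynomial time whether an arbitrary
digraph contains a subdivision of $F$? This decision problem is called
$F$-\textsc{Subdivision}.

Bang-Jensen, Havet and Maia \cite{BHM} studied it systematically and conjectured
that all tractable patterns are planar (see also \cite{HMM}):
\begin{quote}
$F$-\textsc{Subdivision} is NP-complete for every non-planar digraph $F$.
\end{quote}
There is a good reason to expect this. The one general source of polynomial
algorithms is the following alternative: either the input has small directed
tree-width and dynamic programming applies \cite{JRST}, or it contains a large
cylindrical wall \cite{KK}, and the wall contains the pattern. Walls are planar,
so for a non-planar pattern the second outcome gives no answer.

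\paragraph{Contribution}
We refute the conjecture, unless P = NP. Take a graph of maximum degree 3 that
can be drawn with at most one crossing. Replace each edge with a long path of
the form
\[
\bullet\rightarrow\bullet\leftarrow\bullet\rightarrow\bullet\leftarrow\cdots
\]
so that no vertex gets indegree or outdegree 3. We call the result a
\emph{zigzag}. For every sufficiently long zigzag $F$, we prove that:
\begin{enumerate}
\item for every fixed $k$, the $k$ disjoint paths problem is polynomial on
digraphs with no subdivision of $F$ (Theorem~\ref{thm:linkage});
\item $F$-\textsc{Subdivision} is polynomial on all digraphs
(Theorem~\ref{thm:main}).
\end{enumerate}
To our knowledge, the zigzags of $K_{3,3}$ are the first non-planar patterns
shown to be tractable. The first statement also says that the NP-hardness of
directed disjoint paths \cite{FHW} depends on one non-planar pattern of constant
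size. On nets without that pattern, the irredundancy problems proved NP-hard in
\cite{CGS} become polynomial.

\paragraph{Related work}
When the node mapping is prescribed, the subgraph homeomorphism problem is
classified in \cite{FHW}. Without it, many easy and hard patterns are given in
\cite{BHM}, and all but five patterns on four vertices are classified in
\cite{HMM}. Patterns contained in a wall are studied in \cite{AKKW}. The test
of \cite{CGS} was made faster in \cite{MS}.

Schrijver \cite{Sch} solved the $k$ disjoint paths problem in planar digraphs,
and we use his algorithm as a subroutine. Path problems in digraphs whose
\emph{underlying graph} excludes a single-crossing minor are treated in
\cite{CDGS}. Excluding one directed pattern is much weaker, and allows every
undirected minor. The difference persists under strong connectivity: Bartell and
Seymour \cite{BS} found several infinite families of minimal non-planar strong
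digraphs. Directed flat wall theorems (see \cite{HKKW}) describe a digraph near a
wall, whereas we need an entire strong component to be planar.

Our Theorem~\ref{thm:cross} is a directed counterpart of the 4-connected case of
the two paths theorem \cite{Jung,Sey,Tho}, and its proof uses the tripods of
\cite{RS}. We also use Pym's linkage theorem \cite{Pym}, with the stable matching
proof of \cite{DT}; a variant of Perfect's matroid of linked sets \cite{Per}; and
the dynamic programming of \cite{JRST}.

\paragraph{Organization of the paper}
Section~\ref{sec:prelim} contains the definitions. Section~\ref{sec:menger}
develops a substitute for Menger's theorem for paths with few changes of
direction. Section~\ref{sec:planar} shows that, in the absence of a zigzag, the
well-attached part of a digraph around a wall is planar. Section~\ref{sec:alg}
derives the algorithms, and Section~\ref{sec:concl} concludes.

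\section{Patterns, Linkages and Walls}
\label{sec:prelim}

Loops and parallel arcs play no role and are discarded; opposite arcs are
allowed. Unless qualified by \emph{directed} or \emph{strong}, the words edge,
path, cycle, neighbour, connected and planar refer to the underlying simple
graph. Disjoint means vertex-disjoint. For a set $X$ of vertices, $N(X)$ is the
set of its neighbours outside $X$, and $N[X]=X\cup N(X)$. We write $V$ for
$V(G)$ and identify components with their vertex sets.

A \emph{subdivision} of $F$ is obtained by replacing its arcs with internally
disjoint directed paths. A digraph is \emph{$F$-free} if it contains no
subdivision of $F$.

\begin{definition}
Let $H$ be a graph with at least one edge and maximum degree at most 3, and let
$\ell\ge4$. An \emph{$\ell$-zigzag} of $H$ is obtained by replacing each edge
with a path of length at least $\ell$, and orienting the result so that every
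vertex of degree 2 is a source or a sink, and no vertex of degree 3 is.
\end{definition}

Throughout, $H$ is a fixed such graph that can be drawn in the plane with at
most one crossing.

\begin{definition}
A \emph{run} is a path, possibly a single vertex, that is directed from one of
its ends to the other. A \emph{$t$-path} is a path that is a concatenation of at
most $t$ runs. A set $U$ is \emph{$t$-linked} to a set $Z$ if there are $|U|$
disjoint $t$-paths from $U$ to $Z$. A vertex $v$ is \emph{$t$-attached} to $Z$ if
some four vertices of $N[v]$ are $t$-linked to $Z$.
\end{definition}

The \emph{$k$-linkage problem} asks for disjoint directed paths from $s_i$ to
$t_i$, for at most $k$ given pairs of \emph{terminals} $(s_i,t_i)$. We allow
$s_i=t_i$.

\begin{theorem}[\cite{Sch}]
\label{thm:schrijver}
For fixed $k$, the $k$-linkage problem is polynomial on planar digraphs.
\end{theorem}

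A \emph{wall of order $w$} is the union of disjoint directed cycles
$C_1,\dots,C_w$ and disjoint directed paths $P_1,\dots,P_{2w}$, its \emph{rows},
as follows. Each $C_i\cap P_j$ is a path with at least one arc, whose ends are
called \emph{nails}. Each cycle meets the rows in their cyclic order. Odd rows
\emph{ascend} from $C_1$ to $C_w$ and even rows \emph{descend} from $C_w$ to
$C_1$, meeting the cycles in order. A vertex of the wall has \emph{level} $i$ if
it lies on $C_i$, or on a row strictly between $C_i$ and $C_{i+1}$.

A set $S$ is \emph{well-linked} if, for all $A,B\subseteq S$ of equal size, there
are $|A|$ disjoint directed paths from $A$ to $B$.

\begin{theorem}[{\cite[Theorem 7.1]{KK}, as stated in \cite{KKKX}}]
\label{thm:grid}
There is a function $f$ such that every digraph with a well-linked set $S$ of
size at least $f(w)$ contains a wall of order $w$ with the following property.
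For every set of $w$ nails, there are $w$ disjoint directed paths from these
nails to $S$, and $w$ disjoint directed paths from $S$ to these nails.
\end{theorem}

\section{On Linking Vertices with Few Runs}
\label{sec:menger}

Menger's theorem gives no control on the number of runs. We show that the matroid
behind it survives on any bounded set of vertices, and draw two consequences.

\begin{lemma}[\cite{Pym,DT}]
\label{lem:pym}
Let $\mathcal P$ and $\mathcal Q$ each be a family of disjoint paths, with
specified first and last vertices. One can match some paths of $\mathcal P$ with
paths of $\mathcal Q$, and replace each matched pair $(P,Q)$ by an initial
segment of $P$ followed by a final segment of $Q$, so that the new paths and all
unmatched paths of both families are pairwise disjoint.
\end{lemma}
\begin{proof}
Form a bipartite multigraph with one edge $PQ$ for each common vertex of $P$ and
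$Q$. Let $P$ prefer its earlier vertices and $Q$ its later ones. Take a stable
matching, and switch from $P$ to $Q$ at the matched vertex. Any other vertex
retained by both some $P$ and some $Q$ would be a blocking edge.
\end{proof}

We call this \emph{splicing $\mathcal P$ into $\mathcal Q$}. Put
$g(p,t)=3^{2^p}(t+2p+3)$.

\begin{lemma}
\label{lem:matroid}
Let $Z,E\subseteq V$, with $|E|\le p$, and let $t\ge1$. There is a matroid on $E$
such that:
\begin{enumerate}
\item[(a)] every subset of $E$ that is $t$-linked to $Z$ is independent, and
every independent set is $g(p,t)$-linked to $Z$;
\item[(b)] for every flat $\Phi$, a family of disjoint $t$-paths from $\Phi$ to
$Z\cup N[E\setminus\Phi]$ has at most $\rk\Phi$ members.
\end{enumerate}
\end{lemma}
\begin{proof}
The family of subsets of $E$ that are $\tau$-linked to $Z$ grows with $\tau$.
Hence it is the same for $\tau$ and $3\tau$, for some $\tau$ with
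$t+2p+3\le\tau\le g(p,t)$. Declare its members independent. If $I,J$ are
independent and $|I|<|J|$, splice the paths from $I$ into those from $J$. Some
path from $J$ is unmatched, so $I+x$ is $2\tau$-linked for some
$x\in J\setminus I$. Thus we have a matroid satisfying (a).

If (b) fails, some of the paths, say $R_1,\dots,R_s$, start at the elements of a
circuit $U=\{u_1,\dots,u_s\}\subseteq\Phi$. Prolong each $R_i$ to a new vertex
$y_i$. If $R_i$ ended in $Z$, add $y_i$ to the target set. Otherwise it ended in
$N[x_i]$ with $x_i\in E\setminus\Phi$, and we make $y_i$ adjacent to $x_i$ as
well. New edges are oriented arbitrarily. In both cases $U-u_i+y_i$ is linked to
the target by a family $\mathcal Q_i$ of $(\tau+1)$-paths.

Splice $R_1,\dots,R_s$ into $\mathcal Q_1$. The $s-1$ paths of $\mathcal Q_1$
that start in $U$ must be matched. So we get $s$ disjoint paths from $U$, all
ending in the target except possibly for one unmatched $R_i$. In that case,
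splice these $s$ paths into $\mathcal Q_i$. Again the $s-1$ paths of
$\mathcal Q_i$ starting in $U$ are matched. If $R_i$ were unmatched, it would
retain $y_i$, so the last path of $\mathcal Q_i$ would be matched too, which is
impossible by counting. Hence all $s$ paths now end in the target.

Finally, remove the new vertices. One that was added to the target is preceded by
a vertex of $Z$. Any other is bypassed by the edge between its two neighbours, at
a cost of at most two runs. Each path has at most $t+1+2(\tau+1)+2p\le3\tau$
runs, so $U$ is independent, a contradiction.
\end{proof}

The first consequence describes what replaces a small separator when a vertex is
not attached.

\begin{definition}
Let $M\subseteq V$. An \emph{$M$-bottleneck of depth $r$} is a sequence of
connected sets $I_0\subseteq\dots\subseteq I_r\subseteq V\setminus M$ such that:
\begin{enumerate}
\item[(B1)] for $j<r$, no four disjoint runs join $N[I_j]$ to
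$V\setminus I_{j+1}$;
\item[(B2)] $G[I_0]$ contains a path that is not a $73$-path.
\end{enumerate}
\end{definition}

\begin{proposition}
\label{prop:bottleneck}
For every $r$ there is $t_0$ with the following property. Suppose that every
nonempty subset of $V\setminus M$ has at least four neighbours. If $v\notin M$ is
not $t_0$-attached to $M$, then there is an $M$-bottleneck of depth $r$ with
$v\in I_0$.
\end{proposition}
\begin{proof}
All linkages in this proof go to $M$. Let $\gamma(t)=g(11,t)$, let
$\Gamma=\gamma^{r+1}$ be its $(r+1)$-th iterate, and let $t_0=\Gamma^4(80)$. For
$\tau\le t_0$, a $\tau$-linked subset of $N[v]$ has at most three elements. So
there are $\tau\ge80$ and a $\tau$-linked set $Y\subseteq N[v]$, with $|Y|\le3$,
such that no larger subset of $N[v]$ is $\Gamma(\tau)$-linked. Put
\[
B(t)=Y\cup\{x: Y+x\text{ is not $t$-linked}\},\qquad
J(t)=\{x\notin M: N[x]\subseteq B(t)\}.
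\]
These sets shrink as $t$ grows, and $N[v]\subseteq B(\Gamma(\tau))$. We claim
that, for $t\ge\tau$,
\begin{equation}
\label{eq:block}
\text{no four disjoint $t$-paths go from $B(\gamma(t))$ to $V\setminus J(t)$.}
\end{equation}
Suppose that they exist. Let $E$ consist of $Y$, of their first vertices and, for
each last vertex $z\notin M$, of a vertex $x_z\in N[z]\setminus B(t)$. In the
matroid of Lemma~\ref{lem:matroid}, the flat $\cl(Y)$ contains the first vertices
and no $x_z$, by (a). This contradicts (b).

Let $I_j$ be the component of $v$ in $G[J(\gamma^{r-j}(\tau))]$. On a path from
$N[I_j]$, the first vertex outside $I_{j+1}$ lies outside
$J(\gamma^{r-j-1}(\tau))$. So \eqref{eq:block} gives (B1). By the hypothesis on
neighbours and Menger's theorem, there are four disjoint paths from $N[v]$ to
$M$. Stop each at its first vertex outside $I_0$. By \eqref{eq:block} with
$t=\gamma^r(\tau)$, one of them is not an $80$-path. Deleting its last vertex
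gives (B2).
\end{proof}

The second consequence lets us change the target. It is essential that $T$ below
does not depend on $|M|$: the length of the zigzag will depend on $T$, and $|M|$
will depend on the zigzag.

\begin{proposition}
\label{prop:target}
For every $t$ there is $T$ with the following property. Let $M,Z\subseteq V$, and
let $X$ be the set of vertices that are $t$-attached to $M$ but not $T$-attached
to $Z$. Then some set of at most $256|M|^4$ vertices meets all directed paths
from $X$ to $Z$.
\end{proposition}
\begin{proof}
Otherwise, by Menger's theorem and pigeonhole, there are
$v_1,\dots,v_{257}\in X$ that are $1$-linked to $Z$ and all $t$-attached to the
same four-element set $M_0\subseteq M$. For each $i$, fix four disjoint $t$-paths
from $N[v_i]$ to $M_0$. Let $E$ contain the $v_i$ and the ends of all these paths.
For every two of the paths $P,Q$ that meet, add to $E$ the first vertex of $P$
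on $Q$ and its predecessor on $P$, if any. Then $|E|$ is at most an absolute
constant $p$. Let $T=g(p,t)$, and take the matroid of Lemma~\ref{lem:matroid}
with target $Z$.

The flat $\Phi_i=\cl(N[v_i]\cap E)$ has rank at most 3. By (b), one of the four
paths from $N[v_i]$ avoids $N[E\setminus\Phi_i]$. Call it $Q_i$, so that
$N[Q_i]\cap E\subseteq\Phi_i$.

Let $\Psi\supseteq M_0$ be a flat. For each $i$ with $v_i\notin\Psi$, let $Q_i'$
be $Q_i$ stopped at its first vertex in $\Psi$. Choose a maximal disjoint family
$\{Q_j':j\in J\}$ of these. By (b), applied to the reversed paths,
$|J|\le\rk\Psi$. So $\Psi'=\cl(\Psi\cup\bigcup_{j\in J}\Phi_j)$ has rank at most
$4\rk\Psi$. If $v_i\notin\Psi$, then $Q_i'$ meets $Q_j$ for some $j\in J$. Let
$x$ be its first vertex on $Q_j$. Let $x'$ be the predecessor of $x$ on $Q_i$, or
$v_i$ if there is none. Then $x'\in E\setminus\Psi$ and
$x'\in N[Q_i]\cap N[Q_j]$, so $x'\in\Phi_i\cap\Phi_j$. Hence
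$\rk(\Phi_i\cap\Psi')>\rk(\Phi_i\cap\Psi)$.

Starting from $\cl(M_0)$, three such rounds give a flat of rank at most 256 that
contains every $v_i$. But the 257 vertices $v_i$ are independent.
\end{proof}

\section{Planarity in Digraphs without a Zigzag}
\label{sec:planar}

We proceed in three steps. First, we show that a non-planar strong set of
attached vertices yields two crossing paths with few runs. Second, we show that
such paths, placed on a wall, yield every long zigzag. Finally, we combine the
two in Theorem~\ref{thm:structure}.

\subsection{Dealing with Crosses}

Let $Z\subseteq V$ be cyclically ordered. An \emph{$L$-cross} on $Z$ is a pair of
disjoint $L$-paths whose four ends lie in $Z$ and alternate in the cyclic order.

In this subsection, $K\subseteq V\setminus Z$ induces a strong subgraph,
$|K|\ge4$, and every vertex of $K$ is $T$-attached to $Z$. We may assume that
every vertex of $Z$ has degree one: hang a new leaf on each, let the leaves be
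the new $Z$, and increase $T$ by one.

We call a path, cycle or cross \emph{tame} if its number of runs is bounded by a
function of $T$. Thus each statement below means that a bound on the runs of the
given objects yields a bound on the runs of those produced. The statements are
composed only a fixed number of times. We assume that \emph{there is no tame
cross}, and construct a planar embedding of $G[K]$.

A \emph{leg} of a subgraph is a tame path from it to $Z$ that meets it only in
its first vertex, the \emph{foot}. Splicing a family of disjoint legs into a
larger one extends the first family to the size of the second, keeping its feet.

\begin{fact}
\label{fact:four}
If four disjoint tame paths end in $K\cup Z$, then their first vertices are
joined to $Z$ by four disjoint tame paths. In particular, any four vertices of
$K$ are so joined.
\end{fact}
\begin{proof}
Let $E$ consist of the first vertices and, for each last vertex $v\in K$, of four
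vertices of $N[v]$ that are $T$-linked to $Z$. Apply Lemma~\ref{lem:matroid}. If
the first vertices were dependent, their closure would have rank at most 3 and
would miss a vertex of each of these quadruples. This contradicts (b).
\end{proof}

A \emph{theta} is a union of three internally disjoint paths with the same two
ends. A \emph{tripod} is a theta made of tame paths, together with three disjoint
legs, one from an internal vertex of each path.

\begin{fact}
\label{fact:tripod}
There are no four disjoint tame paths from the theta of a tripod to $K\cup Z$.
\end{fact}
\begin{proof}
Otherwise, by Fact~\ref{fact:four} and splicing, the theta has four disjoint
legs, from the old feet $f_1,f_2,f_3$ and from a new foot $x$. Let $a,b$ be the
ends of its three paths. We may assume that $x$ lies between $a$ and $f_1$,
possibly at $a$. For each $i$, we can join $x$ to $f_i$ in the theta, and
disjointly join the other two feet through $b$. One of these three pairings gives
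a tame cross.
\end{proof}

A \emph{body} is one of the following:
\begin{itemize}
\item a \emph{claw}, that is, a vertex $v\in K$ with its edges to three
cyclically ordered neighbours in $K$;
\item a tame cycle with at least three vertices in $K$, and with a sense of
traversal.
\end{itemize}
A \emph{fan} is a set of three disjoint legs of a body; for a claw, the feet must
be the three neighbours. Its \emph{sign} is $+1$ if the legs carry the cyclic
order of the feet to that of $Z$, and $-1$ otherwise.

\begin{lemma}
\label{lem:sign}
All fans of a body have the same sign.
\end{lemma}
\begin{proof}
Let $\mathcal A,\mathcal B$ be fans. The \emph{head} of a leg is its longest
initial segment, possibly empty, that is also an initial segment of a path of
$\mathcal B$. Its other vertices form its \emph{tail}. A fan is \emph{hybrid} if
each tail is a final segment, possibly empty, of a path of $\mathcal A$. The legs
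of hybrid fans are uniformly tame. Among hybrid fans with the sign of
$\mathcal A$, let $\mathcal N$ have the fewest tail vertices. Suppose that
$\mathcal N\ne\mathcal B$.

For $B\in\mathcal B\setminus\mathcal N$, start at the end of its head in
$\mathcal N$, or at its foot if it has no head there, and follow $B$ to the next
vertex that lies on $\mathcal N$ or in $Z$. Call this the \emph{step} of $B$. It
ends on a tail, or at a vertex of $Z$ not used by $\mathcal N$. In each case
below we shorten the tails and keep the sign, a contradiction.

\emph{Case 1: some $B$ has no head, and misses $\mathcal N$.} The body is a
cycle with four disjoint legs. The cyclic orders of their feet and of their ends
agree up to reversal, since otherwise two disjoint segments of the cycle complete
a cross. So any three of them have the same sign, and we replace a leg with
nonempty tail by $B$.

\emph{Case 2: some $B$ has no head, and its step ends at a vertex $x$ of
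$\mathcal N$.} Again the body is a cycle $C$. Let $a,b,c$ be the feet of
$\mathcal N$, with $x$ on the leg from $a$, and let $d$ be the foot of $B$.
Replace the segment from $a$ to $x$ with the step. If the sign changes, $b$ and
$c$ separate $a$ from $d$ on $C$. Then $C$, the segment and the step form the
theta of a tripod with feet $b,c,x$. The leg from $x$ and three vertices of
$C\cap K$ contradict Fact~\ref{fact:tripod}.

From now on every path of $\mathcal B$ has a head.

\emph{Case 3: the step of some $B$ ends at an unused vertex of $Z$.} Replace the
corresponding leg with $B$. If the sign changes, the discarded tail and the step
form one path of a cross. The other consists of the two remaining legs, joined in
the body while avoiding the foot of $B$.

\emph{Case 4: all steps end on tails.} Send each leg with nonempty tail to the
leg on which its step ends. This map has a cycle. Reroute each leg of the cycle
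along its head, its step, and the rest of the tail that it reaches. A cycle of
length 1 or 3 preserves the sign. Suppose that the cycle exchanges legs 1 and 2.
On leg $i$, let $p_i$ be the end of the head and $q_i$ the end of the other step.
There are three internally disjoint paths from $p_1$ to $p_2$: one through $q_1$,
one through $q_2$, and one along the heads and the body, through the centre of
the claw or the third foot on the cycle. With what remains of the three legs,
they form a tripod. Take its legs from $q_1$ and $q_2$. For a claw, add the
centre and the first foot as trivial paths. For a cycle, add the third leg and a
path in the cycle from the first foot to $K$ that avoids the third foot. These
four paths contradict Fact~\ref{fact:tripod}.
\end{proof}

By Fact~\ref{fact:four}, every claw has a fan. Write $\omega_v(x,y,z)$ for the
sign of the claw with centre $v$ and neighbours $x,y,z$ in this order. It is
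alternating in $x,y,z$.

\begin{lemma}
\label{lem:outside}
Let $x,v,y\in K$ be consecutive vertices of a tame cycle $C$, and let a leg of
$C$ start with an edge $vu$, where $u\in K$. Then $C$ has a fan, and its sign is
$\omega_v(x,u,y)$.
\end{lemma}
\begin{proof}
By Fact~\ref{fact:four}, there are disjoint tame paths from $x,u,y$ to $Z$ in
$G-v$. Their final segments are three legs of $(C-v)+u$ in $G-v$. Splice the given
leg, with $v$ removed, into them. We get three such legs with feet $p,u,q$, where
$p,v,q$ occur in this cyclic order on $C$. Prolonging the middle leg to $v$ gives
a fan of $C$. Prolonging instead the other two along $C-v$ to $x$ and $y$ gives a
fan of the claw, with the same sign.
\end{proof}

\begin{lemma}
\label{lem:cyclic}
For each $v\in K$, $\omega_v$ is a cyclic order on the neighbours of $v$ in $K$.
\end{lemma}
\begin{proof}
It suffices to consider four neighbours $a,b,c,d$. Take a fan from $a,b,c$ and a
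tame path from $d$ to $Z$ in $G-v$. If they are disjoint, the order is that of the
four ends in $Z$. Otherwise, say that the path first meets the leg from $a$.
Switching to that leg shows that $\omega_v(d,b,c)=\omega_v(a,b,c)$. The two paths
up to their meeting point also close a cycle through $a,v,d$, which has legs
starting with $vb$ and with $vc$. By Lemmas~\ref{lem:sign} and~\ref{lem:outside},
$\omega_v(a,b,d)=\omega_v(a,c,d)$. These two equations leave only the cyclic
orders $(a,b,c,d)$, $(a,d,b,c)$ and their reverses.
\end{proof}

\begin{theorem}
\label{thm:cross}
For every $T$ there is $L$ with the following property. Let $Z$ be a cyclically
ordered set of vertices of a digraph $G$, and let $K\subseteq V\setminus Z$
induce a strong subgraph. If every vertex of $K$ is $T$-attached to $Z$, then
$G[K]$ is planar or $G$ has an $L$-cross on $Z$.
\end{theorem}
\begin{proof}
Assume that $|K|\ge4$ and that there is no tame cross. The orders $\omega_v$
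define a cellular embedding of $G[K]$ in an orientable surface. Let $C$ be a
directed cycle of length at least 3 in $G[K]$. Let $P$ be a directed path or cycle
of $G[K]$ that starts and ends on $C$ and shares nothing else with it; if a cycle,
let it have length at least 3. We claim that $P$ leaves and reaches $C$ on the
same side.

Suppose that the ends $u,v$ of $P$ differ, so that $C\cup P$ is a theta. Let
$u_i,v_i$ be the neighbours of $u,v$ on its $i$-th path. By Fact~\ref{fact:four},
the theta has a leg avoiding $u$ and $v$, say with foot on the first path. So both
$uu_1$ and $vv_1$ start legs of the cycle formed by the other two paths.
Lemmas~\ref{lem:sign} and~\ref{lem:outside} give
$\omega_u(u_1,u_2,u_3)=-\omega_v(v_1,v_2,v_3)$. This equation is invariant under
renumbering the paths, and it expresses the claim.

Suppose that both ends are $v$. Then $C\cup P$ has a leg avoiding $v$, with foot
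on one of the two cycles. Both edges of that cycle at $v$ start legs of the other
cycle, so they lie on the same side of it. Hence the two pairs of edges do not
alternate around $v$, and the claim follows.

By the claim, every directed cycle crosses a copy of $C$, pushed slightly to one
side, an even number of times. Directed cycles generate the cycle space of a
strong digraph, and hence the first homology of the surface modulo 2. So the
intersection form vanishes, and the surface is a sphere.
\end{proof}

\subsection{From Crosses to Zigzags}

We now fix three absolute constants. Let $t_0$ be given by
Proposition~\ref{prop:bottleneck} for depth 402. Let $T$ be given by
Proposition~\ref{prop:target} for $t_0$. Let $L$ be given by
Theorem~\ref{thm:cross} for $T+3$.

A \emph{jump} over a wall $W$ is a directed path with both ends in $W$ and no
internal vertex in $W$. Its \emph{span} is the difference between the levels of
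its ends. Given $h$, let $W_{\le h}$ be the set of vertices of level at most $h$.
Let $Z_h$ consist of the last vertex on $C_{h+1}$ of every $h$-th descending row,
ordered along $C_{h+1}$.

\begin{lemma}
\label{lem:draw}
There is $\ell=\ell(H)$ such that, for every $\ell$-zigzag $F$ of $H$, there is
$h$ with the following property. If $W$ is a wall of order more than $h$ in an
$F$-free digraph $G$, then $G-W_{\le h}$ has no $L$-cross on $Z_h$, and every
jump over $W$ has span less than $h$.
\end{lemma}
\begin{proof}
Draw $H$ on the sphere with exactly one crossing, letting an edge cross itself if
necessary, and remove a small disc around the crossing. This leaves a plane
drawing in a rectangle, with four loose ends $1,2,3,4$ along the top side. Joining
1 to 3 and 2 to 4 restores $H$.

Redraw it with horizontal and vertical segments, so that the loose ends are
vertical and each edge has a horizontal segment. Orient segments rightwards and
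downwards. We can arrange that each edge leaves each of its ends with the
orientation that it has in $F$. Indeed, at a point there are two incoming and two
outgoing directions, and no vertex of $F$ has three arcs of the same kind. At a
vertex of degree 3, both cyclic orders are available, by exchanging the two arcs
of the same kind. There are finitely many ways to orient the ends of the edges of
$H$, so the number of segments is at most some $b=b(H)$. Put $\ell=b+2L+30$.

Such a drawing is realised in a wall, with all orientations preserved, by mapping
its horizontal lines to cycles and its vertical lines to descending rows, in
order. Suppose that two disjoint paths outside the rectangle, with at most $2L+30$
runs in total, join 1 to 3 and 2 to 4. Then each edge of $H$ is represented by a
path with at most $\ell$ maximal directed subpaths. Their number has the same
parity as the length of the corresponding path of $F$, since the orientations at
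both ends agree. A small rectangular bump on a horizontal segment increases this
number by two. After at most $|V(F)|$ bumps we have a subdivision of $F$. Let $h$
exceed by 10 the number of lines that can be needed in all. It remains to find
the two paths.

Given an $L$-cross on $Z_h$ in $G-W_{\le h}$, realise the drawing on
$C_1,\dots,C_h$, with the loose ends on the four rows that lead to the ends of
the cross. There are enough rows between any two of these.

Given a jump between levels $i$ and $j\ge i+h$, prolong it along rows to a path
$J$ between $C_i$ and $C_j$. Place the rectangle between $C_{i+1}$ and $C_{j-3}$,
and reserve a row just to its right that is not used to prolong $J$. Lead ends 1
and 3 up to $C_{j-1}$, and join them by the segment of $C_{j-1}$ that avoids the
row of end 2. Lead end 2 up to $C_j$, then along $C_j$, $J$ and $C_i$ to the
reserved row, up that row to $C_{j-2}$, and leftwards along $C_{j-2}$ to the row
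of end 4. These two paths are disjoint and have at most 30 runs in total.
\end{proof}

From now on, $F$ is a fixed $\ell(H)$-zigzag of $H$, and $h$ is as in the lemma.

\subsection{Planarity around a Wall}

If we delete fewer than $w$ vertices from a wall of order $w$, an ascending and a
descending row survive. So all surviving cycles $C_i$ lie in one strong
component.

\begin{theorem}
\label{thm:structure}
There is $n=n(F)$ with the following property. Let $G$ be strong and $F$-free,
let $M\subseteq V$ with $|M|\le m$, and put $\sigma=m+512m^4$. For every wall in
$G$ of order $w\ge n+\sigma$, there is a set $Y\supseteq M$ with $|Y|\le\sigma$
such that the strong component $K$ of $G-Y$ containing the surviving cycles
either induces a planar graph, or has a vertex that is not $t_0$-attached to $M$.
\end{theorem}
\begin{proof}
Take $n$ even and large in terms of $h$ and $T$. Apply
Proposition~\ref{prop:target} twice, with the first and the last cycle of the
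wall as $Z$. Let $Y$ be the union of $M$ and the two resulting sets. Assume that
all vertices of $K$ are $t_0$-attached to $M$. In $G-Y$, surviving rows lead from
$K$ to both extreme cycles. So every vertex of $K$ is $T$-attached, in $G$, to
each of these cycles.

Choose $n$ cycles and $n$ pairs of rows $P_{2j-1},P_{2j}$ that avoid $Y$. After
trimming the rows, they form a wall $W$ of order $n$ inside $K$. From here on,
levels, jumps and the names $C_i$ refer to $W$.

\emph{Extending the levels.} For each $v\in V$, choose a directed path from $v$
that meets $W$ only in its last vertex, and let $\lambda(v)$ be the level of that
vertex. Consider a directed walk from $q\in W$ with no internal vertex in $W$. As
jumps have span less than $h$, each of its vertices $x$ satisfies
$|\lambda(x)-\lambda(q)|<h$. Since $G$ is strong, it follows that
\begin{equation}
\label{eq:lip}
\text{$\lambda$ varies by less than $2h$ on a run with no internal vertex in $W$.}
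\end{equation}
This applies in particular to single edges. It also gives $\lambda\le2h$ on the
first cycle of the original wall and $\lambda\ge n-2h$ on the last one, by
following that cycle and a chosen row to $W$.

Let $C=C_{n/2}$. Let $K_1$ and $K_2$ be the strong components containing $C$ in
the subgraphs of $G[K]$ given by $\lambda\ge n/4$ and by $\lambda\le3n/4$. Each
vertex of $K$ has directed paths to and from $W$ inside $K$. So, by
\eqref{eq:lip}, $K_1$ contains all vertices of $K$ with $\lambda\ge n/4+3h$, and
$K_2$ contains all those with $\lambda\le3n/4-3h$.

\emph{The two halves are planar.} Let $v\in K_1$. Take four disjoint $T$-paths
from $N[v]$ to the first cycle of the original wall, and stop each as soon as
$\lambda\le4h$. They avoid $W_{\le h}$. On a subpath with no internal vertex in
$W$, $\lambda$ varies by less than $2hT$. As $n$ is large, we can choose four
vertices of $W$ on each path so that all sixteen have different levels.

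Choose sixteen consecutive rows among those that carry $Z_h$, such that the sector
of $W$ from the first to the last of them contains no chosen vertex. From the
$j$-th lowest chosen vertex, go down to the cycle of its level, follow that cycle
to the $j$-th of these rows, and descend to $Z_h$. This gives sixteen disjoint
$3$-paths. Splice the four paths into them. An unmatched one would meet four of
the sixteen, and these would all have to be matched with the other three. So all
four are matched, and $v$ is $(T+3)$-attached to $Z_h$ in $G-W_{\le h}$. By
Theorem~\ref{thm:cross} and Lemma~\ref{lem:draw}, $G[K_1]$ is planar. The same
argument, with the wall turned upside down, shows that $G[K_2]$ is planar.

\emph{Gluing the halves.} Let $A^-$ and $A^+$ be the components of $G[K]-C$
containing $C_{n/2-1}$ and $C_{n/2+1}$. By \eqref{eq:lip}, they contain all
vertices of $K$ with $\lambda\le n/2-3h$ and with $\lambda\ge n/2+3h$,
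respectively. So every component other than $A^-$ lies in $K_1$.

We check that $A^-\cap K_1$ is connected. A vertex of $K_1$ with $\lambda\le n/3$
is joined to $C_{n/2-1}$ in $G[K_1]-C$: walk towards $C$ inside $K_1$ until
$\lambda$ first exceeds $n/3$, take a directed path in $K$ to $W$, and continue in
$W$. From any other vertex of $A^-\cap K_1$, a path in $A^-$ to $C_{n/2-1}$ either
stays in $K_1$ or meets such a vertex before leaving $K_1$.

Thus the bridges of $C$ in $G[K]$ correspond to those in $G[K_1]$, with the same
attachments. Hence their overlap graph is bipartite. In a plane drawing of
$G[K_1]$, the rows force $C_{n/2-1}$ and $C_{n/2+1}$ onto opposite sides of $C$.
So $A^-\ne A^+$, and therefore $A^-\subseteq K_2$. Consequently each bridge,
together with $C$, is planar. By the classical criterion of \cite{AP}, these two
properties imply that $G[K]$ is planar.
\end{proof}

\section{Consequences of the Planarity Theorem}
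\label{sec:alg}

\subsection{On Polynomially Finding Disjoint Paths}

Fix $k\ge4$, and put
\[
r=400,\quad m=2k+6r,\quad \sigma=m+512m^4,\quad w=n+2\sigma,\quad
c=\max\{\lceil f(w)\rceil,w\}.
\]
Until Theorem~\ref{thm:linkage}, $G$ is strong and $F$-free, and $\Omega$ is the
set of terminals of a $k$-linkage problem in $G$. The algorithm simplifies $G$
until it decomposes into planar parts.

\subsubsection{Solvable Pieces}

\begin{definition}
A set $S$ \emph{guards} each strong component of $G-S$. A \emph{piece} is a set
with a guard of size at most $c$. Inductively, a piece $X$ is \emph{solvable} if
there is a nonempty $S'\subseteq X$, with $|S'|\le c$, such that every strong
component of $G[X]-S'$ is planar or is a solvable piece.
\end{definition}

There are polynomially many pieces. Processing them by increasing size, we find
the solvable ones in polynomial time. The next lemma follows \cite{JRST}.

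\begin{lemma}
\label{lem:dp}
Let $|D|\le c$, and let $U$ be the union of $D$ and some solvable strong
components of $G-D$. Then $k$-linkage problems in $G[U]$ can be decided in
polynomial time.
\end{lemma}
\begin{proof}
Consider a system of at most $k$ disjoint directed paths in $G[U]$. Its
\emph{trace} on a set $X$ lists the pairs of ends of its maximal subpaths in
$G[X]$. A \emph{table} for $X$ is a set of lists of at most $k+2c$ pairs that
contains all traces, and in which every list is realised by disjoint directed
paths of $G[X]$.

Let $X$ be a solvable piece with guard $S$, let $S'$ be as in the definition, and
let $X_1,\dots,X_q$ be the strong components of $G[X]-S'$ in topological order.
Deleting $S\cup S'$ cuts a system into at most $k+2c$ paths. Each of them meets
each set $X_j$ or $X_1\cup\dots\cup X_j$ in at most one subpath. So traces on
these sets have at most $k+2c$ pairs, and those on $X$ have at most $k+c$.

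A table for $X_j$ comes from Theorem~\ref{thm:schrijver} or by recursion, and one
for $S'$ by enumeration. Given tables for two disjoint sets, join a list of one to
a list of the other by arcs in all possible ways, and keep the results with at
most $k+2c$ pairs. In this way we add $X_1,\dots,X_q$ and finally $S'$, obtaining
a table for $X$. The same procedure, with $D$ as $S'$, gives a table for $U$,
which answers the question. Only $O(|V|)$ tables are computed.
\end{proof}

\begin{lemma}
\label{lem:unsolvable}
Let $D\subseteq M\subseteq V$ with $|M|\le m$, and let $X_0$ be a strong component
of $G-D$ that is not solvable. Then some vertex of $X_0\setminus M$ is not
$t_0$-attached to $M$.
\end{lemma}
\begin{proof}
Let $X\subseteq X_0$ be a minimal unsolvable piece, with guard $S$, $|S|\le c$.
Observe that
\begin{quote}
$(*)$ if $|S'|<c$, some strong component of $G[X]-S'$ is non-planar and has no
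guard of size less than $c$.
\end{quote}
Otherwise, deleting one more vertex of $X$ would leave only planar components and
smaller pieces, and $X$ would be solvable.

Taking $S'=\emptyset$ shows that $|S|=c$. Moreover, $S$ is well-linked. If not,
some $S'$ with $|S'|<|A|=|B|$ meets all directed paths from $A$ to $B$, where
$A,B\subseteq S$. In $G-S'$, each strong component of $G[X]-S'$ either is not
reached from $A$ or does not reach $B$. So it is guarded by
$(S\setminus A)\cup S'$ or by $(S\setminus B)\cup S'$, contrary to $(*)$.

Take the wall given by Theorem~\ref{thm:grid}, and then $Y$ and $K$ given by
Theorem~\ref{thm:structure}. As $K$ contains $w$ nails, in $G-Y$ it reaches at
least $w-\sigma>\sigma$ vertices of $S$, and is reached from as many. Any other
strong component $K'$ of $G-Y$ misses one of these two sets, so
$|S\cap K'|<c-\sigma$. The strong components of $G[X]-Y$ inside $K'$ are thus
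guarded by $Y\cup(S\cap K')$, of size less than $c$. By $(*)$, $K$ meets $X$ and
is non-planar. Since $D\subseteq M\subseteq Y$, we have
$K\subseteq X_0\setminus M$, and Theorem~\ref{thm:structure} provides the vertex.
\end{proof}

\subsubsection{Algorithm Description}

The \emph{shadow} $\sh(S)$ of a set $S$ consists of the vertices of $G-S$ that no
run of $G-S$ joins to a terminal. It contains no terminal.

\begin{definition}
Let $|S|,|D|\le6$. Let $U$ consist of $D$ and of all vertices joined to
$S\setminus D$ by a run of $G-D$. The pair $(S,D)$ is a \emph{certificate} if:
\begin{enumerate}
\item[(C1)] $D$ meets every run between $S$ and $\Omega$;
\item[(C2)] all strong components of $G-D$ inside $U$ are solvable;
\item[(C3)] no four disjoint runs of $G[U]$ join $S$ to $D$.
\end{enumerate}
In this case $\sh(S)$ is called a \emph{certified shadow}.
\end{definition}

Given (C2), condition (C3) amounts to a bounded number of 4-linkage problems
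covered by Lemma~\ref{lem:dp}. So all certificates can be listed in polynomial
time. Note that $(S,S)$ is a certificate whenever $|S|\le3$.

\begin{fact}
\label{fact:one}
At most one path of any solution meets a certified shadow.
\end{fact}
\begin{proof}
A solution path through $x\in\sh(S)$ meets $S$ both before and after $x$. By (C1),
continuing from these two vertices away from $x$ gives two disjoint runs of $G[U]$
between $S$ and $D$. Two such solution paths would violate (C3).
\end{proof}

We use three reduction rules. A \emph{$\Sigma$-path} is a directed path whose
internal vertices, if any, lie in $\Sigma$.
\begin{enumerate}
\item[R1.] Let $X\subseteq V\setminus\Omega$ be nonempty, with $|N(X)|\le3$. Add
an arc $x\to y$ for all distinct $x,y\in N(X)$ such that there is an $X$-path from
$x$ to $y$, and delete $X$.
\item[R2.] Contract a directed cycle, possibly of length 2, that lies in a
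certified shadow.
\item[R3.] Let $e$ be an arc inside a certified shadow $\Sigma$. Suppose that,
whenever there is a $\Sigma$-path from $p$ to $q$ with $p,q\notin\Sigma$, there is
one avoiding $e$. Delete $e$, and keep only the strong component of the terminals.
\end{enumerate}

\begin{algorithm}[ht]
\caption{Deciding $k$-linkage in a strong $F$-free digraph}
\label{alg}
\begin{algorithmic}[1]
\REPEAT
\STATE compute the solvable pieces and the certificates of $G$
\STATE apply one of R1, R2, R3, if possible
\UNTIL{no rule applies}
\STATE \textbf{return} the answer of Lemma~\ref{lem:dp} for $D=\emptyset$, $U=V$
\end{algorithmic}
\end{algorithm}

\subsubsection{Correctness and Complexity Analysis}

\begin{lemma}
\label{lem:rules}
Each rule preserves the answer, strong connectivity and $F$-freeness.
\end{lemma}
\begin{proof}
Strong connectivity is clear; in R3, reachability between vertices outside
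$\Sigma$ is unchanged. In R1, at most one solution path passes through $X$, and at
most one uses new arcs, since each needs two vertices of $N(X)$. In R2 and R3, at
most one meets the shadow, by Fact~\ref{fact:one}. In each case that path can be
replaced with a directed walk avoiding the other paths. Conversely, a path through
a contracted cycle lifts to a path of $G$. So the answer is preserved.

R3 only deletes. Suppose that a subdivision of $F$ appears after R2. At the
contracted vertex it uses at most three arcs, at most two of each kind. If one
enters and two leave, follow the cycle from the entry, branch at the first exit
and continue to the second. The opposite case is symmetric, and with fewer arcs a
segment of the cycle suffices. So $G$ contained a subdivision of $F$.

Suppose that one appears after R1. It has no cycle of length at most 3, so it uses
at most two new arcs. A single new arc is replaced with its $X$-path. Two new arcs
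share exactly one vertex $y$. Let $P,Q$ be their $X$-paths; we may assume that
they meet in $X$. There are three cases.
\begin{itemize}
\item Both leave $y$. Keep $P$, and $Q$ from its last vertex $y'$ on $P$. Then
$y'$ takes the role of $y$; if $y$ was a source, discard $P$ before $y'$.
\item Both enter $y$. This is symmetric.
\item $P$ enters $y$ and $Q$ leaves it. If $y$ has no third arc, it is not a
vertex of $F$, and we take a directed path in $P\cup Q$. If a third arc leaves
$y$, keep $P$, and $Q$ from its last vertex $y'$ on $P$; again $y'$ takes the role
of $y$. An entering third arc is symmetric.
\end{itemize}
In every case $G$ contained a subdivision of $F$.
\end{proof}

\begin{lemma}
\label{lem:progress}
Let $\Sigma$ be a certified shadow, and let $\Pi$ be a path in $G[\Sigma]$ that is
not a $73$-path. Let $S^-,S^+$ be sets of at most three vertices, disjoint from
$\Pi$. Suppose that $S^-$ meets all directed paths from $V\setminus\Sigma$ to
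$\Pi$, and $S^+$ meets all those from $\Pi$ to $V\setminus\Sigma$. Then R2 or R3
applies.
\end{lemma}
\begin{proof}
Suppose not. Then $G[\Sigma]$ is acyclic. Also, for each arc $e$ of $\Pi$ there
are $p,q\notin\Sigma$ such that $\Sigma$-paths from $p$ to $q$ exist and all use
$e$. One of them meets some $x\in S^-$ before $e$ and some $y\in S^+$ after $e$.
Then every $\Sigma$-path from $x$ to $y$ uses $e$. Label $e$ with $(x,y)$. There
are at most nine labels; fix one $\Sigma$-path for each.

The two arcs at an internal source of $\Pi$ have different labels. Suppose that
two such sources $u,u'$ have the same two labels, with fixed paths $P,Q$. By
acyclicity, $P$ and $Q$ visit them in the same order, say $u$ first. They leave
$u$ by different arcs. Replacing the part of $P$ from $u$ to $u'$ with that of $Q$
avoids an arc that carries the label of $P$, a contradiction. So $\Pi$ has at most
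$\binom92=36$ internal sources, and likewise at most 36 internal sinks. Hence it
is a $73$-path.
\end{proof}

A bottleneck supplies such a path $\Pi$, but its shadow may fail (C2). The next
proof handles this by taking a smallest bottleneck.

\begin{proposition}
\label{prop:reduced}
If no rule applies, then $V$ is a solvable piece.
\end{proposition}
\begin{proof}
Suppose not. As R1 does not apply, Proposition~\ref{prop:bottleneck} is available
for every $M\supseteq\Omega$. Together with Lemma~\ref{lem:unsolvable}, it gives
an $\Omega$-bottleneck $I_0,\dots,I_r$. Choose one with $|I_r|$ minimum.

For $j<r$, every run between $N[I_j]$ and $V\setminus I_{j+1}$ contains a run
between $N(I_j)$ and $N(I_{j+1})$ inside $N[I_{j+1}]\setminus I_j$. By (B1) and
Menger's theorem, there are $S_j^-,S_j^+\subseteq N[I_{j+1}]\setminus I_j$, of
size at most three, that meet all such runs directed inwards and outwards,
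respectively. Put $S_j=S_j^-\cup S_j^+$.

The pair $(S_1,S_3)$ satisfies (C1), and its set $U\setminus S_3$ lies in $I_4$.
It satisfies (C3), because $S_1\subseteq N[I_2]$ and $S_3\cap I_3=\emptyset$.
Moreover, $I_1\subseteq\sh(S_1)$. If (C2) held, Lemma~\ref{lem:progress} would
apply to the path in (B2) and to $S_0^\pm$. So $G-S_3$ has an unsolvable strong
component inside $I_4$.

Let $M=\Omega\cup S_0\cup\dots\cup S_{r-1}$. By Lemma~\ref{lem:unsolvable} and
Proposition~\ref{prop:bottleneck}, there is an $M$-bottleneck
$I'_0,\dots,I'_{r+2}$ with $I'_0\cap I_4\ne\emptyset$. We have $I_{r-1}\ne I_r$,
since otherwise four neighbours of $I_{r-1}$ would violate (B1). So, by
minimality, $I'_r\not\subseteq I_{r-1}$.

Let the \emph{height} of a vertex be the number of sets $I_0,\dots,I_r$ that do
not contain it. On a run avoiding $M$, heights differ by at most one. The
connected set $I'_r$ avoids $M$, and contains a vertex of height at most 4 and one
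of height at least 400. So, for $i=0,1,2,3$, it contains a path $\Pi_i$ from
height $100i+10$ to height $100i+90$ that stays between these heights. This is not
a $73$-path.

Let $J_i$ be the set of vertices of $I'_{r+1}$ with height in $[100i+9,100i+91]$.
Let $A_i$ be the set of vertices outside $I'_{r+2}$ that are joined to $J_i$ by a
run whose other vertices lie in $I'_{r+2}$. Those other vertices have heights in
$[100i+8,100i+92]$. If every $A_i$ had at least four elements, distinct
representatives would give four disjoint runs between $I'_{r+1}$ and
$V\setminus I'_{r+2}$, contrary to (B1). So $|A_i|\le3$ for some $i$, and
$\sh(A_i)$ is a certified shadow containing $J_i$.

A run between $\Pi_i$ and $V\setminus J_i$ must leave $I'_{r+1}$, since otherwise
its heights keep it in $J_i$. Therefore Lemma~\ref{lem:progress} applies to
$\sh(A_i)$ and $\Pi_i$, with the sets $S_r^\pm$ defined for the second bottleneck.
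So a rule applies, a contradiction.
\end{proof}

\begin{theorem}
\label{thm:linkage}
Let $H$ be a graph with at least one edge and maximum degree at most 3 that can be
drawn with at most one crossing. There is $\ell$ such that, for every
$\ell$-zigzag $F$ of $H$ and every $k$, the $k$-linkage problem can be solved in
polynomial time on $F$-free digraphs.
\end{theorem}
\begin{proof}
For strong digraphs, Algorithm~\ref{alg} is correct by Lemma~\ref{lem:rules} and
Proposition~\ref{prop:reduced}. Each iteration takes polynomial time; for R1 it
suffices to try all sets of at most three vertices as $N(X)$. Each rule decreases
the number of vertices, or keeps it and decreases the number of arcs. So there are
$O(|V|^3)$ iterations.

In a general digraph, a directed path meets each strong component, and each union
of initial components in topological order, in at most one subpath. Compute by the
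strong case all realisable lists of at most $k$ pairs in each component, and
combine them as in Lemma~\ref{lem:dp}.
\end{proof}

\subsection{On the Directed Subgraph Homeomorphism Problem}

Theorem~\ref{thm:linkage} assumes that the input is $F$-free. A standard
self-reduction turns it into a test for this property.

\begin{theorem}
\label{thm:main}
For every $F$ as in Theorem~\ref{thm:linkage}, $F$-\textsc{Subdivision} can be
solved in polynomial time on all digraphs.
\end{theorem}
\begin{proof}
Insert the arcs of the input one at a time, and stop when a subdivision appears.
Suppose that the current digraph $G'$ is $F$-free and that $e$ is the next arc. A
subdivision of $F$ in $G'+e$ must use $e$. The images of $V(F)$ and the ends of
$e$ cut it into $e$ and a bounded number of directed paths of $G'$. Try all choices
of these vertices, of how the paths join them, and of the first and last internal
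vertex of each path that is not a single arc. Each choice leaves a linkage problem
with boundedly many pairs in a subgraph of $G'$, to which
Theorem~\ref{thm:linkage} applies.
\end{proof}

Taking $H=K_{3,3}$ gives the announced refutation.

\begin{corollary}
There are infinitely many non-planar digraphs $F$ for which
$F$-\textsc{Subdivision} is polynomial. Hence the conjecture of Bang-Jensen, Havet
and Maia on non-planar patterns is false, unless P = NP.
\end{corollary}

\begin{corollary}
Let $F$ be as in Theorem~\ref{thm:linkage}. On $F$-free digraphs, the subgraph
homeomorphism problem for any fixed pattern, with or without node mapping, is
polynomial. So is computing the maximal irredundant subnet of a net $(G,s,t)$,
that is, the union of its directed paths from $s$ to $t$.
\end{corollary}
\begin{proof}
The first problem reduces to linkage problems in subgraphs by the enumeration in
the proof of Theorem~\ref{thm:main}. For the second, an arc $u\to v$ is
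irredundant exactly when the pairs $(s,u)$ and $(v,t)$ can be linked \cite{CGS}.
\end{proof}

When $H$ is non-planar, every planar digraph is $F$-free. So the last statement
extends the tractability of irredundancy for planar nets \cite{CDH}.

\section{Conclusions}
\label{sec:concl}

We have shown that the tractable cases of the directed subgraph homeomorphism
problem without node mapping are not confined to planar patterns. The reason is
that excluding one long zigzag of $K_{3,3}$ makes every fixed linkage problem
polynomial, including the search for that zigzag itself.

The length $\ell(H)$ and the degrees of our polynomials are enormous, so the
results classify problems and do not give practical algorithms. The proof uses the
long antidirected paths to absorb the changes of direction in a cross. It
therefore says nothing about orientations of $K_{3,3}$ itself. Zigzags of graphs
that need two or more crossings are also left open, as is the conjecture of
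\cite{BHM} that every pattern is either polynomial or NP-complete.

\end{document}
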